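\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbb{D}}
\newcommand\CB{\mathcal{B}}
\newcommand\CD{\mathcal{D}}
\newcommand\CG{\mathcal{G}}
\newcommand\CH{\mathcal{H}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CM{\mathcal{M}}
\newcommand\CR{\mathcal{R}}
\newcommand\ul{\mathrm{ul}}
\newcommand\supp{\operatorname{supp}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Two-weight inequalities for subdyadic multipliers]{Two-weight inequalities and optimal maximal control for subdyadic Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltran and Bennett showed that Fourier multipliers which are regular at subdyadic scales are controlled on weighted $L^2$ by a geometric maximal operator. We identify the Muckenhoupt-type condition that governs such multipliers from $L^p(v)$ to $L^q(w)$ for $1<p\le q<\infty$. It is always necessary. It is sufficient when $w$ and the dual weight of $v$ are in $A_\infty$, and for arbitrary weights after logarithmic bumps, whose order is sharp when $p=q$. We also strengthen the Beltran--Bennett inequality and extend it to all $1<p<\infty$, with endpoint smoothness and the optimal number of Hardy--Littlewood factors. Finally, we show that their pointwise square function estimate holds at every order of smoothness and has a converse.
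\end{abstract}
\maketitle

\section{Introduction}

A weighted inequality records how an operator can transport and concentrate mass. For Calder\'on--Zygmund operators much is known. Muckenhoupt's condition decides the one-weight problem, its two-weight analogue becomes sufficient after logarithmic bumps \cite{Le,NRTV}, and
\[
\int_{\R^d}|Tf|^pw\lesssim\int_{\R^d}|f|^pM^{\lfloor p\rfloor+1}w,\qquad 1<p<\infty,
\]
for every weight $w$ \cite{Wi89,Pe94}. Here $M^k$ is the $k$-th iterate of the Hardy--Littlewood maximal operator.\footnote{A weight is a nonnegative locally integrable function. Implicit constants depend only on the dimension, the exponents and fixed cut-offs, unless we say otherwise. We write $\av{w}{J}=w(J)/|J|$ and $A_tw(y)=\av{w}{B(y,t)}$, and $\ell(J)$ is the side length of a cube $J$. Norm inequalities for $T_mf=(m\widehat f)^\vee$ are asserted for $f\in L^2$ with $m\widehat f\in L^1+L^2$.}

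This paper concerns the same questions for oscillatory multipliers. Fix $\alpha,\beta\in\R$. All our multipliers $m$ are supported in $\{|\xi|^\alpha\ge1\}$, and the basic examples satisfy Miyachi's condition \cite{Mi}
\begin{equation}\label{miyachi}
|\nabla^km(\xi)|\lesssim_k|\xi|^{-\beta+k(\alpha-1)},\qquad k=0,1,2,\dots,
\end{equation}
as does a smooth truncation of $|\xi|^{-\beta}e^{i|\xi|^\alpha}$. To study them, Beltran and Bennett \cite{BB} introduced the square functions
\begin{align*}
g_{\alpha,\beta}(f)(x)^2&=\int_{t^\alpha\le1}\int_{|y-x|\le t^{1-\alpha}}|\phi_t*f(y)|^2\frac{dy}{t^{(1-\alpha)d+2\beta}}\frac{dt}t,\\
g^*_{\alpha,0,\lambda}(f)(x)^2&=\int_{t^\alpha\le1}\int_{\R^d}|\phi_t*f(y)|^2\Big(1+\frac{|x-y|}{t^{1-\alpha}}\Big)^{-d\lambda}\frac{dy}{t^{(1-\alpha)d}}\frac{dt}t.
\end{align*}
Here $\phi_t=t^{-d}\phi(\cdot/t)$ and $\int_0^\infty\widehat\phi(t\xi)\,dt/t=1$ for $\xi\ne0$. The function $\widehat\phi$ is smooth, and is supported in $\{1\le|\xi|\le2\}$ if $\alpha\ge0$ and in $\{1/2\le|\xi|\le1\}$ if $\alpha<0$. Under an $L^2$-Sobolev form of \eqref{miyachi} of order $\sigma>d/2$, they proved the pointwise estimate
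\begin{equation}\label{pointwise}
g_{\alpha,\beta}(T_mf)(x)\lesssim g^*_{\alpha,0,2\sigma/d}(f)(x),
\end{equation}
which extends one of Stein \cite{St70}. From it they deduced that
\begin{equation}\label{BBweight}
\int|T_mf|^2w\lesssim\int|f|^2M^2\CM_{\alpha,\beta}M^4w,\qquad
\CM_{\alpha,\beta}w(x)=\sup_{\substack{t^\alpha\le1\\|y-x|\le t^{1-\alpha}}}t^{2\beta}A_tw(y).
\end{equation}

Inequality \eqref{BBweight} has a one-dimensional precursor due to Bennett \cite{Ben}. It was carried over to pseudodifferential operators by Beltran \cite{Bel} and to logarithmic phases by Vergara \cite{Ve}, in both cases on $L^2$. Sufficient conditions of $A_p$ and reverse H\"older type go back to Chanillo and Torchinsky \cite{CT}. The strongest such conditions known to us come from the sparse bounds of Beltran and Cladek \cite{BC} and Beltran, Roos and Seeger \cite{BRS}. Our aim is to find conditions that are also necessary, and to cover the whole range of $p$.

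We first describe the classes of multipliers. Let $\D=\{t\in2^\Z:t^\alpha\le1\}$. For $t\in\D$ let $L_t$ be the least power of two with $L_t\ge t^{1-\alpha}$, so that $L_t\ge t$. Fix a real $\chi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\sum_{t\in2^\Z}\chi(t\xi)=1$ for $\xi\neq0$, and put
\[
m^t(\xi)=t^{-\beta}m(\xi/L_t)\chi(t\xi/L_t).
\]
Fix also a real $\Psi\in C_c^\infty$ with $\sum_{n\in\Z^d}\Psi(\cdot-n)^2=1$. For $\sigma\ge0$, $s>0$ and $r\in\{2,\infty\}$, set
\begin{gather*}
\|\mu\|_{H^\sigma_\ul}=\sup_z\|\mu\Psi(\cdot-z)\|_{H^\sigma},\qquad
\|\mu\|_{L^r_\ul}=\sup_z\|\mu\|_{L^r(B(z,1))},\\
\|\mu\|_{B^s_r}=\inf\Big\{\sum_{j\ge0}2^{js}\|\mu_j\|_{L^r_\ul}:\ \mu=\sum_{j\ge0}\mu_j,\ \supp\mu_j^\vee\subseteq\{|x|\le2^j\}\Big\}.
\end{gather*}
Thus $B^s_r$ is the Besov space with summation index $1$ built on $L^r_\ul$. The classes $\CH^\sigma$ and $\CB^s_r$, which depend on $\alpha$ and $\beta$, are given by the norms
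\[
\|m\|_{\CH^\sigma}=\sup_{t\in\D}\|m^t\|_{H^\sigma_\ul},\qquad\|m\|_{\CB^s_r}=\sup_{t\in\D}\|m^t\|_{B^s_r}.
\]
After rescaling, the hypothesis of \cite{BB} says that $m\in\CH^\sigma$ for some $\sigma>d/2$. We have $\CH^\sigma\subseteq\CB^s_2$ for $\sigma>s$ and $\CB^s_\infty\subseteq\CB^s_2$, while \eqref{miyachi} describes $\bigcap_s\CB^s_\infty$.

Our first theorem removes the restriction $\sigma>d/2$ from \eqref{pointwise} and supplies a converse.

\begin{theorem}\label{thm:point}
Let $\alpha,\beta\in\R$ and $\sigma\ge0$. If $\|m\|_{\CH^\sigma}\le1$, then \eqref{pointwise} holds for all $x$ and all Schwartz functions $f$. Conversely, if $m\in L^2_{\rm loc}(\R^d\setminus\{0\})$ is supported in $\{|\xi|^\alpha\ge2^{|\alpha|}\}$ and satisfies \eqref{pointwise} for all such $x$ and $f$, then $m\in\CH^\sigma$.
\end{theorem}

Here $\phi_t*T_mf$ is read as $T_m(\phi_t*f)$. The support condition in the converse reflects the degeneration of $g_{\alpha,\beta}$ at $|\xi|=1$.

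We turn to the two-weight problem. Let $\CD_t$ be the set of dyadic cubes of side $t$. Let $\CR_t$ be the set of cubes $R$ that are unions of members of $\CD_{L_t}$, and write $\rho_R=\ell(R)/L_t$. For $\tau\ge0$ and $1<q<\infty$ put
\[
w_\tau(J)=\int_Jw\log^\tau\Big(e+\frac{w}{\av wJ}\Big),\qquad\frac1{q^*}=\Big(\frac1q-\frac12\Big)_+,
\]
and
\[
N_{q,\tau}(w;t,R)=t^{-d/2}\big\|\big(w_\tau(3P)^{1/q}\big)_{P\in\CD_t,\,P\subseteq R}\big\|_{\ell^{q^*}}.
\]
Given $0<v\le\infty$, we always write $u=v^{1-p'}$. Define
\[
[w,v]_s^{\tau_1,\tau_2}=\sup_{t\in\D}\sup_{R\in\CR_t}t^\beta\rho_R^{-s}N_{q,\tau_1}(w;t,R)\,N_{p',\tau_2}(u;t,R),\qquad[w,v]_s=[w,v]_s^{0,0}.
\]
For $p=q=2$ this is an $A_2$ condition in which the two balls may lie far apart:
\[
[w,v]_s^2\sim\sup_{t\in\D}\ \sup_{y,z\in\R^d}t^{2\beta}\Big(1+\frac{|y-z|}{t^{1-\alpha}}\Big)^{-2s}A_tw(y)\,A_t(v^{-1})(z).
\]

\begin{theorem}\label{thm:two}
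Let $1<p\le q<\infty$ and $s>0$, and suppose that $\alpha\ne0$ or $p=q=2$. Let $w$ and $u=v^{1-p'}$ be weights, and let
\[
\mathfrak N=\sup\big\{\|T_m\|_{L^p(v)\to L^q(w)}:\|m\|_{\CB^s_\infty}\le1\big\}.
\]
Then, for $\tau_1>q-1$ and $\tau_2>p'-1$,
\begin{equation}\label{sandwich}
[w,v]_s\lesssim\mathfrak N\lesssim[w,v]_s^{\tau_1,\tau_2}.
\end{equation}
If $w,u\in A_\infty$, then $\mathfrak N\sim[w,v]_s$, with constants depending on their $A_\infty$ characteristics.
\end{theorem}

One would like $[w,v]_s$ to control $\mathfrak N$ for all pairs of weights. This is false. For each $p=q$ we show in Section \ref{sec:opt} that the upper bound can fail with $\tau_1=p-1$, however large $\tau_2$ is.

The condition in Theorem \ref{thm:two} dictates the $L^p$ analogue of $\CM_{\alpha,\beta}$. Put
\[
\gamma=p\beta-\alpha d\Big(\frac p2-1\Big)_+,\qquad\frac1{\tilde p}=\Big(1-\frac p2\Big)_+,\qquad s_p=\frac d{\min(p,2)},
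\]
and
\[
\CM_{\alpha,\beta,p}w(x)=\sup_{t^\alpha\le1}t^{\gamma-d/\tilde p}\,\|A_tw\|_{L^{\tilde p}(B(x,t^{1-\alpha}))}.
\]
For $p\ge2$ this is $\CM_{\alpha,\gamma/2}$. For $p<2$ the supremum over a cross-section of the approach region is replaced by an $L^{2/(2-p)}$ norm.

\begin{theorem}\label{thm:FS}
Let $1<p<\infty$, and suppose that $\alpha\ne0$ or $p=2$. If $\|m\|_{\CB^{s_p}_2}\le1$, then for every weight $w$,
\begin{equation}\label{FS}
\int_{\R^d}|T_mf|^pw\lesssim\int_{\R^d}|f|^p\,M\CM_{\alpha,\beta,p}M^{\lfloor p\rfloor}w.
\end{equation}
Conversely, let $s>0$ and $v\ge0$. If $\int|T_mf|^pw\le\int|f|^pv$ whenever $\|m\|_{\CB^s_\infty}\le1$, then $\CM_{\alpha,\beta,p}w\lesssim Mv$ everywhere.
\end{theorem}

For $p=2$ and all $\alpha,\beta$, this replaces $M^2\CM_{\alpha,\beta}M^4$ in \eqref{BBweight} by $M\CM_{\alpha,\beta}M^2$, and it reaches the endpoint smoothness $d/2$. In general the index $s_p$ cannot be lowered and the outer $M$ cannot be removed; see Section \ref{sec:opt}. The inner factor is the one in P\'erez's inequality for Riesz potentials \cite{Pe95}. Whether it is needed depends on the parameters.

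\begin{theorem}\label{thm:inner}
In the setting of Theorem \ref{thm:FS}, let $I$ be the closed interval with endpoints $d$ and $\alpha d$.
\begin{enumerate}
\item[(a)] If $p>2$ and $\gamma\notin I$, then \eqref{FS} holds with the weight $M\CM_{\alpha,\beta,p}w$ on the right.
\item[(b)] Suppose that $\gamma$ is an interior point of $I$, or that $p=2$ and $0<\beta<d/2$. Then for no $k$ and $s$ does \eqref{FS} hold with the weight $M^k\CM_{\alpha,\beta,p}M^{\lfloor p\rfloor-1}w$ on the right, uniformly for $\|m\|_{\CB^s_\infty}\le1$.
\end{enumerate}
\end{theorem}

In case (a) we obtain an exact criterion with no hypothesis on $w$. If $v\in A_1$, the unit ball of $\CB^{d/2}_2$ is uniformly bounded from $L^p(v)$ to $L^p(w)$ if and only if $\CM_{\alpha,\beta,p}w\le Cv$ almost everywhere for some $C$. For $p>2$, Theorem \ref{thm:inner} gives the least inner power for all but at most two values of $\beta$. We do not determine it outside the cases listed, and we have no exact formula for $\mathfrak N$ when both weights are arbitrary.

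We close with two applications of Theorem \ref{thm:two}.

\subsection{Strongly singular multipliers}
Let $0<\alpha<1$. The class \eqref{miyachi} is bounded on $L^p$ exactly when $\beta\ge\alpha d|1/p-1/2|$; see \cite{Mi}. At the critical order we can solve the one-weight problem with no $A_\infty$ hypothesis.

\begin{corollary}\label{cor:one}
Let $0<\alpha<1$, $1<p=q<\infty$ and $\beta=\alpha d|1/p-1/2|$. Let $w$ and $w^{1-p'}$ be weights. Then $T_m$ is bounded on $L^p(w)$ for every $m\in\CB^s_\infty$ if and only if $[w,w]_s<\infty$. It is bounded on $L^p(w)$ for every $m$ satisfying \eqref{miyachi} if and only if $[w,w]_s<\infty$ for some $s$.
\end{corollary}

\subsection{Rough dispersive multipliers}
When $\alpha\notin(0,1]$, fewer than $d/2$ derivatives may suffice for \eqref{BBweight}, provided they are measured in $L^\infty$.

\begin{corollary}\label{cor:rough}
Suppose either that $\alpha>1$, $\beta>0$ and $s=\beta/(\alpha-1)$, or that $\alpha\le0$, $\beta<d/2$ and $s=(d/2-\beta)/(1-\alpha)$. If $\|m\|_{\CB^s_\infty}\le1$, then
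\[
\int_{\R^d}|T_mf|^2w\lesssim\int_{\R^d}|f|^2\CM_{\alpha,\beta}M^2w.
\]
\end{corollary}

In the Schr\"odinger case $\alpha=2$, it is therefore enough that the $m^t$ are uniformly H\"older of some order greater than $\beta$, whatever the dimension.

\subsubsection*{Structure of the paper}
Section \ref{sec:dec} introduces the decomposition and a local $L^2$ estimate, from which Theorem \ref{thm:point} follows in Section \ref{sec:point}. Theorem \ref{thm:two} is proved in Section \ref{sec:two}. The main step there is Proposition \ref{prop:embed}, which sums the frequency scales in $\ell^q$ even when $q>2$. Section \ref{sec:FS} contains the maximal inequalities, Section \ref{sec:cor} the corollaries and Section \ref{sec:opt} the counterexamples. The appendix proves a variant of a weighted Littlewood--Paley inequality of Wilson.

\section{The two-scale decomposition}\label{sec:dec}

We begin with the standard facts about $B^s_r$ that we need. The $j$-th Littlewood--Paley piece of $\mu$ has $L^2_\ul$ norm $O(2^{-j\sigma}\|\mu\|_{H^\sigma_\ul})$ and $L^\infty$ norm $O(2^{-jk}\|\mu\|_{C^k})$. Together with Bernstein's inequality, this gives the relations between the classes stated above. It also shows that, for $\rho\ge1$,
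\begin{equation}\label{smooth}
\|\nabla^k\mu\|_\infty\lesssim_k\rho^k\ \text{ for all }k\ge0\quad\Longrightarrow\quad\|\mu\|_{B^s_\infty}\lesssim\rho^s.
\end{equation}
Multiplying out two decompositions gives
\begin{equation}\label{algebra}
\|\mu\mu'\|_{B^s_r}\lesssim\|\mu\|_{B^s_\infty}\|\mu'\|_{B^s_r}.
\end{equation}

Fix a real even $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=0$ and $\widehat\psi\ne0$ on $\supp\chi$. The Laplacian of a narrow even nonnegative bump will do. Choose $\theta\in C_c^\infty$ equal to $\widehat\psi^{-2}$ on $\supp\chi$. Put $\mu^t=m^t\,\theta(t\cdot/L_t)$, and let $S_t$ be the operator with multiplier $t^\beta\mu^t(L_t\xi)$. Then
\begin{equation}\label{factor}
T_mf=\sum_{t\in\D}\psi_t*S_t(\psi_t*f),\qquad\|\mu^t\|_{B^s_r}\lesssim\|m\|_{\CB^s_r}.
\end{equation}
The bound follows from \eqref{smooth}, \eqref{algebra} and $t\le L_t$. The series converges in $L^2+L^\infty$, so by Fatou's lemma it suffices to estimate finite partial sums. Factorisations of this kind, and Besov conditions like ours at dyadic scales, are familiar from \cite{Se,BRS}.

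At scale $t\in\D$ we call the cubes $P\in\CD_t$ \emph{cells} and the cubes $Q\in\CD_{L_t}$ \emph{blocks}. Convolution with $\psi_t$ spreads a function only to neighbouring cells, whereas $S_t$ may redistribute $L^2$ mass over a whole block. The next lemma describes $S_t$ as seen from one block.

\begin{lemma}\label{lem:local}
Let $\sigma\ge0$ and $\mu\in L^2+L^\infty$, and let $B$ be a fixed ball centred at the origin. The least $C$ such that
\[
\|T_\mu h\|_{L^2(B)}\le C\|(1+|\cdot|)^{-\sigma}h\|_2
\]
for all Schwartz functions $h$ is comparable to $\|\mu\|_{H^\sigma_\ul}$.
\end{lemma}

\begin{proof}
By duality, $C$ is comparable to the supremum of $\|\overline\mu\,\widehat g\|_{H^\sigma}$ over all $g$ supported in $B$ with $\|g\|_2=1$. Write $\Psi_n=\Psi(\cdot-n)$ and fix an integer $k>\sigma$. The localisation property $\|F\|_{H^\sigma}^2\sim\sum_n\|F\Psi_n^2\|_{H^\sigma}^2$ (see \cite{Str}) and Sobolev embedding give
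\[
\|\overline\mu\,\widehat g\|_{H^\sigma}^2\lesssim\|\mu\|_{H^\sigma_\ul}^2\sum_{n\in\Z^d}\|\widehat g\Psi_n\|_{C^k}^2\lesssim\|\mu\|_{H^\sigma_\ul}^2\|\widehat g\|_{H^{k+d}}^2\lesssim\|\mu\|_{H^\sigma_\ul}^2.
\]
For the reverse bound take $g(x)=e^{iz\cdot x}g_0(x)$, where $g_0\in C_c^\infty(B)$ and $\widehat g_0\ne0$ on $\supp\Psi$. Multiplying $\overline\mu\,\widehat g$ by $(\Psi/\widehat g_0)(\cdot-z)$ shows that $\|\mu\Psi(\cdot-z)\|_{H^\sigma}\lesssim C$.
\end{proof}

\section{Proof of Theorem \ref{thm:point}: the pointwise estimate and its converse}\label{sec:point}

Let $\|m\|_{\CH^\sigma}\le1$, and let $t'>0$ satisfy $(t')^\alpha\le1$. On the support of $\widehat\phi(t'\cdot)$, the multiplier $m$ is a sum of boundedly many pieces $m\chi(t\cdot)$ with $t\in\D$ and $t\sim t'$. Lemma \ref{lem:local}, rescaled by $L_t$ and translated to $x$, gives
\[
\int_{|y-x|\le(t')^{1-\alpha}}|T_m(\phi_{t'}*f)(y)|^2dy\lesssim(t')^{2\beta}\int|\phi_{t'}*f(y)|^2\Big(1+\frac{|x-y|}{(t')^{1-\alpha}}\Big)^{-2\sigma}dy.
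\]
Integration in $t'$ yields \eqref{pointwise}.

For the converse, fix $t\in\D$ and a Schwartz function $h$, and let $\widehat f=\chi(t\cdot)\widehat h$. By the support hypothesis, $T_mf=\int\phi_{t'}*T_mf\,dt'/t'$, where the integral is over those $t'\sim t$ with $(t')^\alpha\le1$. Hence, for a small fixed $c>0$,
\begin{align*}
t^{-\beta}\|T_mf\|_{L^2(B(0,cL_t))}&\lesssim L_t^{d/2}g_{\alpha,\beta}(T_mf)(0)\\
&\lesssim L_t^{d/2}g^*_{\alpha,0,2\sigma/d}(f)(0)\lesssim\|(1+|\cdot|/L_t)^{-\sigma}h\|_2.
\end{align*}
The last step holds because $\phi_{t'}*f$ is the convolution of $h$ with a Schwartz function at scale $t\le L_t$. After rescaling, Lemma \ref{lem:local} gives $\|m^t\|_{H^\sigma_\ul}\lesssim1$. \qed

\section{Proof of Theorem \ref{thm:two}: the two-weight inequalities}\label{sec:two}

Consider nonnegative numbers $V_{t,Q}$ indexed by $t\in\D$ and $Q\in\CD_{L_t}$. We call them \emph{admissible for $L^q(w)$} if
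\begin{equation}\label{admissible}
\Big\|\sum_t\psi_t*h_t\Big\|_{L^q(w)}^q\lesssim\sum_{t,Q}V_{t,Q}^q\|h_t\|_{L^2(Q)}^q
\end{equation}
for every finite family of functions $h_t\in L^2$. By Fatou's lemma it is enough to consider compactly supported $h_t$. We write $\|V_t\|_{\ell^a(R)}$ for the $\ell^a$ norm over the blocks contained in $R$.

\subsection{Summing the scales}

\begin{proposition}\label{prop:embed}
Let $1<q<\infty$ and $\tau>q-1$, and suppose that $\alpha\neq0$ if $q>2$. For every weight $w$, the numbers $N_{q,\tau}(w;t,Q)$ are admissible for $L^q(w)$.
\end{proposition}

\begin{proof}
For a cell $P\in\CD_t$ put $\lambda_P=t^{-d/2}\|h_t\|_{L^2(P)}$, and write $\psi_t*(h_t1_P)=\lambda_Pa_P$. Then $a_P$ is supported in $3P$, has integral zero, and satisfies $|a_P|+t|\nabla a_P|\lesssim1$. Set
\[
\Lambda_{t,Q}=t^{-d/2}\|h_t\|_{L^2(Q)}=\Big(\sum_{P\in\CD_t,\,P\subseteq Q}\lambda_P^2\Big)^{1/2}.
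\]
If $q\le2$, Proposition \ref{prop:wilson} in the appendix bounds the left side of \eqref{admissible} by a multiple of $\sum_P\lambda_P^qw_\tau(3P)$. H\"older's inequality in each block then finishes the proof.

Let $q>2$. For $l\ge0$ let $\CG_l$ consist of the cells $P$, of all scales, for which
\[
2^{-l-1}\Lambda_{t,Q}<\lambda_P\le2^{-l}\Lambda_{t,Q},
\]
where $t=\ell(P)$ and $Q$ is the block containing $P$. At each scale a block contains at most $4^{l+1}$ such cells, so
\begin{equation}\label{gain}
\sum_{P\in\CG_l\cap\CD_t,\,P\subseteq Q}\lambda_P^q\lesssim2^{-l(q-2)}\Lambda_{t,Q}^q.
\end{equation}
The family $\CG_l$ also satisfies a packing condition. If $P_0$ has side $t_0\ge t$, then $3P_0$ meets $O(1+(t_0/L_t)^d)$ blocks of scale $t$. Therefore
\[
\sum_{P\in\CG_l\cap\CD_t,\,3P\subseteq3P_0}|P|\lesssim|P_0|\min\big\{1,\ 4^l(t/t_0)^d+4^l(t/L_t)^d\big\}.
\]
Now $t/L_t\le2^{-|\alpha||\log_2t|}$ and $\alpha\ne0$. So the sum of the right side over all $t\in\D$ with $t\le t_0$ is $O((1+l)|P_0|)$. Proposition \ref{prop:wilson} and \eqref{gain} give
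\[
\Big\|\sum_{P\in\CG_l}\lambda_Pa_P\Big\|_{L^q(w)}^q\lesssim(1+l)^{q-1}2^{-l(q-2)}\sum_{t,Q}\Lambda_{t,Q}^q\max_{P\in\CD_t,\,P\subseteq Q}w_\tau(3P).
\]
It remains to take $q$-th roots and sum in $l$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:transfer}
Let $1<p\le q<\infty$. Let $V$ be admissible for $L^q(w)$ and $U$ admissible for $L^{p'}(u)$. Put $a=q^*$ if $r=\infty$ and $a=q$ if $r=2$, and let
\[
K=\sup_{t\in\D}\sup_{R\in\CR_t}t^\beta\rho_R^{-s}\|V_t\|_{\ell^a(R)}\|U_t\|_{\ell^{(p')^*}(R)}.
\]
Then $\|T_mf\|_{L^q(w)}\lesssim K\|m\|_{\CB^s_r}\|f\|_{L^p(v)}$.
\end{proposition}

\begin{proof}
Assume that $\|m\|_{\CB^s_r}=1$. We have
\[
\Big|\sum_t\langle\psi_t*f,h_t\rangle\Big|\le\|f\|_{L^p(v)}\Big\|\sum_t\psi_t*h_t\Big\|_{L^{p'}(u)}.
\]
By duality and the admissibility of $U$, we may therefore write
\[
\|\psi_t*f\|_{L^2(Q)}=U_{t,Q}\,c_{t,Q},\qquad\|c\|_{\ell^p}\lesssim\|f\|_{L^p(v)}.
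\]

Fix $t$ and put $h=\psi_t*f$. Decompose $\mu^t=\sum_j\mu_j$ as in the definition of $B^s_r$, with $\sum_j2^{js}\|\mu_j\|_{L^r_\ul}\lesssim1$, and split $S_t=\sum_jS_{t,j}$ accordingly. Each $\mu_j$ is bounded, by Bernstein's inequality. The kernel of $S_{t,j}$ is supported in $\{|x|\le2^jL_t\}$. Hence $S_{t,j}h=S_{t,j}(h1_{3R})$ almost everywhere on each $R\in\CD_{2^jL_t}$.

Let $x_Q=\|S_{t,j}h\|_{L^2(Q)}$. By Plancherel's theorem, and by Lemma \ref{lem:local} with $\sigma=0$, respectively,
\[
\|x\|_{\ell^2(R)}\le t^\beta\|\mu_j\|_\infty\|h\|_{L^2(3R)},\qquad
\|x\|_{\ell^\infty(R)}\lesssim t^\beta\|\mu_j\|_{L^2_\ul}\|h\|_{L^2(3R)}.
\]
Since $1/(p')^*=(1/2-1/p)_+$, we also have $\|h\|_{L^2(3R)}\le\|U_t\|_{\ell^{(p')^*}(3R)}\|c_t\|_{\ell^p(3R)}$. For either value of $r$, H\"older's inequality now gives
\[
\|V_t\,x\|_{\ell^q(R)}\lesssim K2^{js}\|\mu_j\|_{L^r_\ul}\|c_t\|_{\ell^p(3R)}.
\]
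Take the $\ell^q$ norm in $R$, using $p\le q$, and then sum in $j$. This gives
\[
\sum_QV_{t,Q}^q\|S_t(\psi_t*f)\|_{L^2(Q)}^q\lesssim K^q\|c_t\|_{\ell^p}^q.
\]
Sum in $t$, and use \eqref{factor} and the admissibility of $V$.
\end{proof}

The $\ell^{q^*}$ norm of $N_{q,\tau}(w;t,Q)$ over the blocks $Q\subseteq R$ equals $N_{q,\tau}(w;t,R)$. Thus Propositions \ref{prop:embed} and \ref{prop:transfer}, with $r=\infty$, give the upper bound in \eqref{sandwich}. If $w\in A_\infty$, the reverse H\"older inequality gives $w_\tau(J)\lesssim w(J)$. So the last assertion of the theorem follows from \eqref{sandwich}.

\subsection{The lower bound}
We use random signs to construct a multiplier that carries one prescribed distribution of mass onto another.

\begin{lemma}\label{lem:test}
Let $t\in\D$ and $R\in\CR_t$. Let $(\nu_i)$ and $(\nu'_j)$ be finite families of bounded probability densities, each supported in a subset of $3R$ of diameter at most $t/4$. Let $a_i,b_j\ge0$. There are signs $\epsilon_i,\epsilon'_j$ and a smooth multiplier $m$, supported in $\{|\xi|^\alpha\ge1,\ 1/2<|t\xi|<2\}$, such that $\|m\|_{\CB^s_\infty}\lesssim_s\rho_R^s$ for all $s>0$ and
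\[
\Big|\Big\langle T_m\sum_i\epsilon_ia_i\nu_i,\sum_j\epsilon'_jb_j\nu'_j\Big\rangle\Big|\gtrsim t^{\beta-d}\|a\|_{\ell^2}\|b\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Choose a ball $B$ of radius $1/(10t)$ whose double lies in $\{1<|t\xi|<2\}$ if $\alpha\ge0$, and in $\{1/2<|t\xi|<1\}$ if $\alpha<0$. Let $\eta$ be a smooth even probability density supported in $B(0,1/(10\sqrt d))$. Then $\widehat\eta(x)=\int\eta(\xi)\cos(x\cdot\xi)\,d\xi\ge1/2$ for $|x|\le3\sqrt d$. For $|\mu|\le1_B$ put
\[
m=t^\beta\,\mu*\big(\ell(R)^d\eta(\ell(R)\cdot)\big).
\]
This multiplier is supported in $2B$ and satisfies $\|\nabla^km\|_\infty\lesssim_k t^\beta\ell(R)^k$. So \eqref{smooth} gives the norm bound.

The pairing in the lemma equals $(2\pi)^{-d}t^\beta\int_B\mu Z$, where
\[
Z=\sum_{i,j}\epsilon_i\epsilon'_ja_ib_jz_{ij},\qquad z_{ij}(\xi)=\iint e^{\mathrm i(x-y)\cdot\xi}\,\widehat\eta\Big(\frac{x-y}{\ell(R)}\Big)\nu_i(y)\nu'_j(x)\,dy\,dx.
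\]
For $\xi\in B$ the phase varies by at most $1$ on the support of the integrand, so $|z_{ij}(\xi)|\ge1/4$. Take the signs to be independent and random. Two applications of Khintchine's inequality give $\mathbb E|Z|^4\lesssim(\mathbb E|Z|^2)^2$. Hence
\[
\mathbb E|Z(\xi)|\gtrsim(\mathbb E|Z(\xi)|^2)^{1/2}\gtrsim\|a\|_{\ell^2}\|b\|_{\ell^2},\qquad\xi\in B.
\]
Fix signs for which $\int_B|Z|\gtrsim t^{-d}\|a\|_{\ell^2}\|b\|_{\ell^2}$, and choose $\mu$ with $\mu Z=|Z|$ on $B$.
\end{proof}

To prove the lower bound in \eqref{sandwich} we may assume, by truncation and monotone convergence, that $w$ and $u$ are bounded. Fix $t$ and $R$. For each cell $P\subseteq R$ with $u(3P)>0$, choose a cube $P^*\subseteq3P$ of diameter at most $t/4$ with $u(P^*)\gtrsim u(3P)$. Let $\nu_P=u1_{P^*}/u(P^*)$, and define $\nu'_P$ from $w$ in the same way. The supports have bounded overlap, so
\[
\Big\|\sum_P\epsilon_Pa_P\nu_P\Big\|_{L^p(v)}\lesssim\big\|a_Pu(3P)^{-1/p'}\big\|_{\ell^p}.
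\]
The analogous bound holds for $\sum_P\epsilon'_Pb_P\nu'_P$ in $L^{q'}(w^{1-q'})$. Lemma \ref{lem:test} gives
\[
t^{\beta-d}\|a\|_{\ell^2}\|b\|_{\ell^2}\lesssim\mathfrak N\rho_R^s\big\|a_Pu(3P)^{-1/p'}\big\|_{\ell^p}\big\|b_Pw(3P)^{-1/q}\big\|_{\ell^{q'}}.
\]
The norm of a diagonal operator from $\ell^{q'}$ to $\ell^2$ is the $\ell^{q^*}$ norm of its entries, and likewise for $\ell^p$ and $(p')^*$. Optimising in $a$ and $b$ yields $[w,v]_s\lesssim\mathfrak N$. Note that only smooth compactly supported multipliers were used. \qed

\section{Proofs of Theorems \ref{thm:FS} and \ref{thm:inner}(a): control by maximal operators}\label{sec:FS}

From now on $q=p$ and $\CM=\CM_{\alpha,\beta,p}$. Note that $p^*=p\tilde p$. For a weight $W$, a scale $t\in\D$ and a block $Q$, we have
\begin{equation}\label{cells}
\big\|(W(3P))_{P\in\CD_t,\,P\subseteq Q}\big\|_{\ell^{\tilde p}}\lesssim t^{d-d/\tilde p}\|A_tW\|_{L^{\tilde p}(5Q)}\lesssim t^{d-\gamma}\av{\CM W}{7Q}.
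\end{equation}
The first inequality follows from $W(3P)\le\int_{5P}A_tW$ and H\"older's inequality. The second follows from Minkowski's inequality, since $1_{5Q}\lesssim L_t^{-d}\int_{7Q}1_{B(x,t^{1-\alpha})}\,dx$.

\begin{lemma}\label{lem:F}
Let $F$ be a nonzero weight, let $v\gtrsim MF$ and let $\tau\ge0$. For each block $Q$ of scale $t$, let $\widetilde Q\supseteq Q$ be a concentric cube whose side length depends only on $t$. Put
\begin{equation}\label{VF}
V_{t,Q}^p=t^{d-dp/2-\gamma}\av F{\widetilde Q}.
\end{equation}
Then for all $t\in\D$ and $R\in\CR_t$,
\[
t^\beta\|V_t\|_{\ell^p(R)}N_{p',\tau}(u;t,R)\lesssim\rho_R^{s_p}.
\]
\end{lemma}

\begin{proof}
Let $v_0=\inf_{3R}v$. If $\ell(\widetilde Q)\le\ell(R)$, then $\sum_{Q\subseteq R}|\widetilde Q|^{-1}1_{\widetilde Q}\lesssim L_t^{-d}1_{3R}$. Otherwise $3R\subseteq5\widetilde Q$ for each $Q\subseteq R$. In both cases
\[
\|V_t\|_{\ell^p(R)}^p\lesssim t^{d-dp/2-\gamma}\rho_R^d\,v_0.
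\]
Since $x\log^\tau(e+1/x)\lesssim1$ on $(0,1]$, we have $u_\tau(J)\lesssim|J|\sup_Ju$ for every cube $J$. The cube $R$ contains $\sim(\rho_Rt^{-\alpha})^d$ cells, so
\begin{equation}\label{Nu}
N_{p',\tau}(u;t,R)^p\lesssim t^{dp/2-d}(\rho_Rt^{-\alpha})^{d(p/2-1)_+}v_0^{-1}.
\end{equation}
Multiply the two bounds together and by $t^{p\beta}$. The powers of $t$ cancel, and the power of $\rho_R$ is $d\max(1,p/2)=ps_p$.
\end{proof}

Apply Proposition \ref{prop:transfer} with $r=2$ and $U_{t,Q}=N_{p',p'}(u;t,Q)$, which is admissible by Proposition \ref{prop:embed}. By the lemma, \eqref{FS} holds with the weight $MF$ on the right as soon as the numbers \eqref{VF} are admissible for $L^p(w)$. In what follows we assume that $w\ne0$. We may also assume that $F$ is locally integrable, since otherwise $MF\equiv\infty$.

\begin{proof}[Proof of Theorem \ref{thm:FS}]
Let $n=\lfloor p\rfloor$, so that $n>p-1$. We use the standard iterated form of Stein's $L\log L$ theorem,
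\begin{equation}\label{LlogL}
w_n(J)\lesssim\int_JM^nw\quad\text{for all cubes }J;
\end{equation}
see \cite{St69,Wi08}. Take $F=\CM M^nw$ and $\widetilde Q=7Q$. By \eqref{LlogL} and \eqref{cells}, we have $N_{p,n}(w;t,Q)\lesssim V_{t,Q}$. So $V$ is admissible by Proposition \ref{prop:embed}, and \eqref{FS} follows.

For the converse, we may replace $v$ by $v+\varepsilon$ and let $\varepsilon\to0$ at the end. Then $u$ is a weight, and Theorem \ref{thm:two} gives $[w,v]_s\lesssim1$. Let $Mv(x)<\infty$ and $(t')^\alpha\le1$. Choose $t\in\D$ with $t'\le t<2t'$, and $R\in\CR_t$ containing $B(x,(t')^{1-\alpha})$ with $\rho_R\lesssim1$. On each cell $P$ we have $A_{t'}w\lesssim\av w{3P}$, so
\[
N_{p,0}(w;t,R)^p\gtrsim t^{d-dp/2-d/\tilde p}\|A_{t'}w\|_{L^{\tilde p}(R)}.
\]
At least half of the cells $P\subseteq R$ satisfy $\av vP\le2\av vR\lesssim Mv(x)$. Moreover $\av uP\ge\av vP^{1-p'}$ by Jensen's inequality. Hence
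\[
N_{p',0}(u;t,R)^p\gtrsim t^{dp/2-d-\alpha d(p/2-1)_+}/Mv(x).
\]
These two bounds and $[w,v]_s\lesssim1$ give $(t')^{\gamma-d/\tilde p}\|A_{t'}w\|_{L^{\tilde p}(R)}\lesssim Mv(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}(a)]
Let $F=\CM w$. If $\alpha<0$ and $\gamma>d$, then $F\equiv\infty$. In the remaining cases we show that the numbers \eqref{VF} are admissible. We use the notation of the proof of Proposition \ref{prop:embed}.

Suppose first that $\alpha<0$ and $\gamma<\alpha d$, or that $\alpha>0$ and $\gamma>\max(d,\alpha d)$. Let $\widetilde Q$ have side $5\max(1,L_t)$. Since $F\ge A_1w$, we have $w(3Q)\le F(\widetilde Q)$. Thus
\[
\|\psi_t*h_t\|_{L^p(w)}^p\lesssim\sum_Q\Lambda_{t,Q}^p\,w(3Q)\lesssim t^{\gamma-d}\max(1,L_t)^d\sum_QV_{t,Q}^p\|h_t\|_{L^2(Q)}^p.
\]
The factor in front of the last sum decays geometrically along $\D$. The triangle inequality and H\"older's inequality give \eqref{admissible}.

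It remains to treat the case where $\alpha>0$ and $\delta:=\min(d,\alpha d)-\gamma>0$. Take $\widetilde Q=9Q$. For a cell $P_0$ of side $t_0$ in the block $Q_0$, put $X(P_0)=t_0^{d-\gamma}\av F{9Q_0}$. We claim that for $t=2^{-n}t_0$ with $n\ge0$,
\begin{equation}\label{claim}
\sum_{P\in\CG_l\cap\CD_t,\,3P\subseteq3P_0}w(3P)\lesssim\min\{1,4^l2^{-n\delta}\}X(P_0).
\end{equation}
The sum is $O(w(3P_0))$, so the first bound follows from \eqref{cells}.

For the second bound, let $\alpha\le1$ first. Then $L_t\le L_{t_0}$, and the blocks involved lie in $3Q_0$. By \eqref{cells} the sum is
\[
\lesssim4^lt^{d-\gamma}L_t^{-d}F(9Q_0)\sim4^l2^{-n(\alpha d-\gamma)}X(P_0).
\]
If $\alpha>1$, then $L_t\ge L_{t_0}$ and the sum has $O(4^l)$ terms. For each term choose $y\in5P$ with $A_tw(y)\gtrsim t^{-d}w(3P)$. We have $F\ge t^\gamma A_tw(y)$ on the ball $B(y,t_0^{1-\alpha})\subseteq9Q_0$. Hence $w(3P)\lesssim2^{-n(d-\gamma)}X(P_0)$. This proves \eqref{claim}.

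As in the appendix, split $\CG_l$ into $3^d$ subfamilies $\CG$, in each of which the triples are nested or disjoint. Let $3P$ be the smallest triple from $\CG$ that contains a given point $x$. By H\"older's inequality,
\[
\Big|\sum_{P_0\in\CG}\lambda_{P_0}a_{P_0}(x)\Big|^p\lesssim\sum_{P_0\in\CG,\,3P_0\supseteq3P}\Big(1+\log_2\frac{\ell(P_0)}{\ell(P)}\Big)^p\lambda_{P_0}^p.
\]
Integrate against $w$, and use \eqref{claim} and then \eqref{gain}. We obtain
\begin{align*}
\Big\|\sum_{P\in\CG_l}\lambda_Pa_P\Big\|_{L^p(w)}^p&\lesssim(1+l)^{p+1}\sum_{P_0\in\CG_l}\lambda_{P_0}^pX(P_0)\\
&\lesssim(1+l)^{p+1}2^{-l(p-2)}\sum_{t,Q}V_{t,Q}^p\|h_t\|_{L^2(Q)}^p.
\end{align*}
Since $p>2$, the $p$-th roots can be summed in $l$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:one} and \ref{cor:rough}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:one}]
For $f,g\in L^2$, the functional $m\mapsto\langle T_mf,g\rangle$ is continuous on the Banach space $\CB^s_\infty$ and on the Fr\'echet space $\bigcap_s\CB^s_\infty$. Suppose that every multiplier in one of these spaces is bounded on $L^p(w)$. The Banach--Steinhaus theorem gives $\|T_m\|\le C\|m\|_{\CB^s_\infty}$ on that space, where in the second case $s$ is some positive number. The proof of the lower bound in \eqref{sandwich} then gives $[w,w]_s<\infty$.

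Conversely, suppose that $[w,w]_s<\infty$. Since $p^*\ge p$ and $(p')^*\ge p'$, H\"older's inequality gives
\[
t^\beta N_{p,0}(w;t,R)N_{p',0}(u;t,R)\ge t^\beta\Big(\frac{\ell(R)}t\Big)^{d|1/p-1/2|}\av wR^{1/p}\av uR^{1/p'}\ge\av wR^{1/p}\av uR^{1/p'}.
\]
As $0<\alpha<1$, every cube of side at most $3$ lies in some $R\in\CR_t$ of comparable size with $\rho_R\lesssim1$. So $w$ satisfies the $A_p$ condition uniformly on such cubes. The reverse H\"older inequality on a cube uses the $A_p$ condition only on its subcubes. Hence it holds for both $w$ and $u$, uniformly on the triples of cells. Therefore $[w,w]_s^{\tau_1,\tau_2}<\infty$ for all $\tau_1,\tau_2$, and Theorem \ref{thm:two} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
Let $W=M^2w$ and $v=\CM_{\alpha,\beta}W$. Given $t\in\D$ and $R\in\CR_t$, define $t'$ by $(t')^{1-\alpha}=3\sqrt d\,\ell(R)$. Then $t'\sim t\rho_R^{1/(1-\alpha)}$. Also $t'\le t$ if $\alpha>1$ and $t'\ge t$ if $\alpha\le0$, so $(t')^\alpha\le1$.

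For a cell $P\subseteq R$, cover $3P$ by $O(1+(t/t')^d)$ balls of radius $t'$ centred in $3P$. The ball with the largest $W$-measure shows that
\[
\inf_{3R}v\gtrsim(t')^{2\beta}\min\{1,(t/t')^d\}\av W{3P}\sim\rho_R^{-2s}t^{2\beta}\av W{3P}.
\]
In particular, $v\equiv\infty$ unless $W$ is locally integrable. By \eqref{LlogL} and \eqref{Nu} we get $[w,v]_s^{2,2}\lesssim1$, and Theorem \ref{thm:two} applies.
\end{proof}

\section{Optimality}\label{sec:opt}

The first two subsections prove Theorem \ref{thm:inner}(b). Throughout, $w^\varepsilon$ denotes the uniform probability density on $B(0,\varepsilon)$, where $0<\varepsilon\le1$.

\subsection{The inner factor and the bumps}
Let $\gamma$ be an interior point of $I$. Then $\alpha\ne1$ and $\kappa=(d-\gamma)/(1-\alpha)\in(0,d)$. The following example is in the spirit of those in \cite{Pe94,Pe95}. Let $w=w^\varepsilon$, and put
\begin{gather*}
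W(x)=(\varepsilon+|x|)^{-d}\log^{p-2}(e+|x|/\varepsilon),\\
\Phi(b)=\log^{p-1}\big(e+b^{1/(1-\alpha)}/\varepsilon\big),\qquad v(x)=|x|^{-\kappa}\Phi(|x|).
\end{gather*}
All constants below are independent of $\varepsilon$. For each $\delta>0$ we have $\Phi(b)\lesssim_\delta(b/b'+b'/b)^\delta\Phi(b')$. In particular $Mv\lesssim v$. Direct computation gives $M^nw\lesssim W$ for integers $0\le n\le p-1$, and
\[
A_tW(y)\lesssim(t+|y|)^{-d}\log^{p-1}\big(e+(t+|y|)/\varepsilon\big).
\]

We check that $\CM W\lesssim v$. Let $t^\alpha\le1$ and $b=t^{1-\alpha}$, so that $b\ge t$ and $t^{\gamma-d}=b^{-\kappa}$. If $b\ge|x|/2$, then, as $\tilde p>1$,
\[
t^{\gamma-d/\tilde p}\|A_tW\|_{L^{\tilde p}(\R^d)}\lesssim b^{-\kappa}\Phi(b)\lesssim v(x).
\]
If $b<|x|/2$, we use $\log^{p-1}(e+|x|/\varepsilon)\lesssim(|x|/t)^\delta\Phi(b)$ with $\delta$ small. This gives
\[
t^{\gamma-d/\tilde p}\|A_tW\|_{L^{\tilde p}(B(x,b))}\lesssim|x|^{-\kappa}\Phi(b)\Big(\frac tb\Big)^{d-d/\tilde p-\delta}\Big(\frac b{|x|}\Big)^{d-\kappa-\delta}\lesssim v(x).
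\]
Consequently $M^k\CM M^{\lfloor p\rfloor-1}w\lesssim v$ for every $k$. It now suffices to show that, for each $s$, the constant $\mathfrak N$ of the pair $(w,v)$ is not bounded uniformly in $\varepsilon$.

Let $t\in\D$ with $t\ge8\varepsilon$, and put $E_t=[L_t,2L_t)^d$. Apply Lemma \ref{lem:test} with $R=[0,2L_t)^d$, with the single density $\nu'=w$, and with all coefficients equal to $1$. For the $\nu_i$ take uniform densities on $N$ disjoint cubes of side $\sim t$ in $E_t$, where $N=1$ if $p\le2$ and $N=(L_t/t)^d$ if $p>2$. We obtain a multiplier $m_t$ and a function $f_t$ supported in $E_t$ such that
\[
\frac{|\langle T_{m_t}f_t,w\rangle|^p}{\|f_t\|_{L^p(v)}^p}\gtrsim\frac{t^{p\beta-d}N^{p/2-1}}{L_t^{-\kappa}\Phi(L_t)}\sim\log^{1-p}(e+t/\varepsilon).
\]
Hence $\int_{E_t}|T_{m_t}^*w|^{p'}u\gtrsim1/\log(e+t/\varepsilon)$.

Every finite sum $m=\sum_t\pm m_t$ has norm $O(1)$ in $\CB^s_\infty$. By duality, $\|T_m^*w\|_{L^{p'}(u)}\lesssim\mathfrak N$. The average of $|T_m^*w|^{p'}$ over the signs is at least $\max_t|T_{m_t}^*w|^{p'}$. The sets $E_t$ have bounded overlap because $\alpha\neq1$. Therefore
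\[
\mathfrak N^{p'}\gtrsim\sum_{t\in\D,\ t\ge8\varepsilon}\frac1{\log(e+t/\varepsilon)}.
\]
This sum is infinite if $\alpha\le0$, and it grows like $\log\log(1/\varepsilon)$ if $\alpha>0$.

The same pair shows that the bumps in Theorem \ref{thm:two} are sharp. For every cube $J$ meeting $B(0,\varepsilon)$,
\[
w_{p-1}(J)\lesssim\min\{1,|J|\varepsilon^{-d}\}\log^{p-1}(e+\ell(J)/\varepsilon)\lesssim W(J).
\]
By \eqref{cells} and Lemma \ref{lem:F} with $F=v$, it follows that $[w,v]_s^{p-1,\tau_2}\lesssim1$ for all $s\ge s_p$ and all $\tau_2$. So the upper bound in \eqref{sandwich} fails for $\tau_1=p-1$. By duality, the condition $\tau_2>p'-1$ cannot be relaxed in general either.

\subsection{The inner factor when $p=2$}
Let $p=2$ and $0<\beta<d/2$. If $\alpha\le0$, then $\gamma=2\beta$ is an interior point of $I$. So we may assume that $\alpha>0$. We use a Cantor-type weight; the underlying obstruction is the known one for Fefferman--Phong conditions (compare \cite{CWW}).

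For $0\le k\le K$ put $\omega_k=2^{-k(d-2\beta)}/(K+k_0-k)$. Here $k_0\ge1$ is fixed so large that $2^{-d}\le\omega_{k+1}/\omega_k\le1$. Let $n_k$ be the largest power of two not exceeding $\omega_0/\omega_k$. Starting from $[0,1)^d$, retain $n_{k+1}/n_k$ dyadic children of each retained cube of generation $k$. Let $w$ have total mass $\omega_0$, spread uniformly over the retained cubes of generation $K$. A retained cube of generation $k$ then has mass $\sim\omega_k$. Moreover $\|w\|_\infty\sim2^{2\beta K}$, and $\av wJ\lesssim\ell(J)^{-2\beta}$ for all cubes $J$.

If $\ell(J)\sim2^{-k}$ with $0\le k\le K$, then
\[
\int_JMw\lesssim w_1(3J)+|J|2^{2\beta k}\lesssim\omega_k\log\big(e+2^{2\beta K-kd}/\omega_k\big)+|J|2^{2\beta k}\lesssim|J|2^{2\beta k}.
\]
For smaller cubes we use $Mw\le\|w\|_\infty$. Thus $\CM_{\alpha,\beta}Mw\lesssim1$.

Let $m$ be a smooth truncation of $|\xi|^{-\beta}$ to $\{|\xi|\ge1\}$. The inequality in Theorem \ref{thm:inner}(b) would imply that $\|T_m^*w\|_2^2\lesssim\omega_0$. Since $|\widehat w|\le\omega_0\le1$, it would follow that $\int|\xi|^{-2\beta}|\widehat w|^2\lesssim\omega_0$. But
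\[
\int|\xi|^{-2\beta}|\widehat w|^2\sim\iint\frac{w(x)w(y)}{|x-y|^{d-2\beta}}\,dx\,dy\gtrsim\omega_0\sum_{k=0}^K2^{k(d-2\beta)}\omega_k\sim\omega_0\log K.
\]
This is a contradiction for large $K$, and Theorem \ref{thm:inner}(b) is proved.

\subsection{The smoothness and the outer factor}
Let $0<\alpha\le1$ and $\beta\ge\alpha d|1/p-1/2|$. Then $\CM W(x)\lesssim\sup_{B(x,2)}W$ for every $W$.

First take $w=w^1$. For any $k,n$ we have $M^k\CM M^nw\lesssim v:=(1+|x|)^{-d}\log^{k+n}(e+|x|)$. Testing with $t=1$ and $R=[0,\rho)^d$, for large integers $\rho$, gives
\[
[w,v]_s^p\gtrsim\rho^{p(s_p-s)}\log^{-k-n}\rho.
\]
By Theorem \ref{thm:two}, inequality \eqref{FS} fails for $\CB^s_\infty$ when $s<s_p$, whatever the number of Hardy--Littlewood factors. It therefore fails for $\CB^s_2$ as well.

Next take $w=w^t$ with $t\in\D$ small, and $v=1+\CM M^nw$. Then $v\lesssim\log^n(1/t)$ on $[4,5)^d$. Testing with $R=[0,8)^d$, for which $\rho_R\sim t^{\alpha-1}$, gives
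\[
[w,v]_{s_p}^p\gtrsim t^{p(\beta-\alpha s_p)}\log^{-n}(1/t).
\]
So when $\beta<\alpha s_p$ the outer $M$ in \eqref{FS} cannot be removed, even at the cost of further inner factors.

\section{Appendix: weighted estimates for sums of adapted functions}

A Lipschitz function $a_J$ is \emph{adapted} to a cube $J$ if it is supported in $J$, has integral zero, and satisfies $|a_J|\le1$ and $|\nabla a_J|\le1/\ell(J)$. We use two known results.

The first is Wilson's lemma \cite{Wi89,Wi08}. The triples of dyadic cubes can be split into $3^d$ families such that, within each family, two cubes are either disjoint or one is obtained from the other by repeated bisection.

The second is the theorem of Chang, Wilson and Wolff \cite{CWW}. Let $g$ have integral zero on a cube $J_0$. Let $\Delta_Kg$ be its martingale differences, indexed by the cubes $K$ obtained from $J_0$ by repeated bisection. If $(Sg)^2:=\sum_K\|\Delta_Kg\|_\infty^21_K\le A^2$, then
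\[
|\{x\in J_0:|g(x)|>y\}|\le C|J_0|e^{-cy^2/A^2}.
\]

The proof of the next proposition follows Wilson's method \cite{Wi08} of sorting cubes by the size of their logarithmic bumps.

\begin{proposition}\label{prop:wilson}
Let $1<q<\infty$ and $\tau>q-1$. Let $\CJ$ be a finite family of triples of dyadic cubes, and let $a_J$ be adapted to $J$ for each $J\in\CJ$. If $q\le2$, put $\Gamma=1$. If $q>2$, suppose that $\sum_{J\in\CJ,\,J\subseteq J_0}|J|\le\Gamma|J_0|$ for all $J_0\in\CJ$. Then, for all weights $w$ and scalars $\lambda_J$,
\[
\int\Big|\sum_{J\in\CJ}\lambda_Ja_J\Big|^qw\lesssim\Gamma^{q-1}\sum_{J\in\CJ}|\lambda_J|^qw_\tau(J).
\]
\end{proposition}

\begin{proof}
We may assume that $\CJ$ lies in one of the $3^d$ families, and that $\lambda_J\ne0$ and $w(J)>0$ for all $J\in\CJ$.

\emph{Step 1.} Let $g=\sum c_Ja_J$ be a sum over cubes of $\CJ$ contained in some $J_0\in\CJ$, and suppose that $\sum|c_J|^q1_J\le1$. We claim that
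\begin{equation}\label{exp}
|\{|g|>y\}|\lesssim|J_0|\exp(-cy^{q'}/\Gamma).
\end{equation}
If $q>2$, then $|g|^{q'}\le\sum1_J$ by H\"older's inequality. The claim is then the John--Nirenberg inequality for the counting function of a Carleson family.

Let $q\le2$. We have $\Delta_Ka_J=0$ unless $K\subseteq J$, and in that case $|\Delta_Ka_J|\lesssim\ell(K)/\ell(J)$. The Cauchy--Schwarz inequality gives $(Sg)^2\lesssim\sum|c_J|^21_J$, which proves \eqref{exp} for $q=2$. For $q<2$, define $\delta$ by $\delta^{1-q}=y/2$. The terms with $|c_J|>\delta$ contribute at most $y/2$ at each point. The sum of the other terms has square function $O(\delta^{1-q/2})$. Since $y^2\delta^{q-2}\sim y^{q'}$, we obtain \eqref{exp} again.

Put $r=q'\tau$, so that $r>q$. Apply the elementary inequality
\[
XY\lesssim\exp(cX^{1/\tau}/2)+Y\log^\tau(e+Y)
\]
with $X=|g|^r/\Gamma^\tau$ and $Y=w/\av w{J_0}$. Integrating over $J_0$ and using \eqref{exp}, we get
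\begin{equation}\label{moment}
\int|g|^rw\lesssim\Gamma^\tau w_\tau(J_0).
\end{equation}

\emph{Step 2.} Suppose that $w_\tau(J)\le Aw(J)$ for all $J\in\CJ$. Put
\[
H^q=\sum_J|\lambda_J|^q1_J,\qquad h_J^q=\sum_{J'\supseteq J}|\lambda_{J'}|^q,\qquad\CJ_i=\{J:2^i<h_J\le2^{i+1}\},
\]
and let $g_i=\sum_{J\in\CJ_i}\lambda_Ja_J$. The maximal cubes of $\CJ_i$ are disjoint and lie in $\{H>2^i\}$. By considering the smallest cube of $\CJ_i$ that contains a given point, we see that $\sum_{J\in\CJ_i}|\lambda_J|^q1_J\le2^{(i+1)q}$. So \eqref{moment}, applied on each maximal cube, gives
\[
\int|g_i|^rw\lesssim2^{ir}\Gamma^\tau A\,w(\{H>2^i\}).
\]
Hence $G=\sum_i2^{i(q-r)}|g_i|^r$ satisfies $\int Gw\lesssim\Gamma^\tau A\int H^qw$. Since $g_i$ vanishes where $H\le2^i$, H\"older's inequality in $i$ gives $|\sum_ig_i|\lesssim G^{1/r}H^{1-q/r}$. Now $q/r=(q-1)/\tau$, so a second application of H\"older's inequality yields
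\[
\int\Big|\sum_J\lambda_Ja_J\Big|^qw\lesssim\Gamma^{q-1}A^{(q-1)/\tau}\sum_J|\lambda_J|^qw(J).
\]

\emph{Step 3.} In general, for each $n\ge0$, apply Step 2 to the cubes with $2^n\le w_\tau(J)/w(J)<2^{n+1}$. The $q$-th power of the $L^q(w)$ norm of their contribution is
\[
\lesssim\Gamma^{q-1}2^{-n(1-(q-1)/\tau)}\sum_J|\lambda_J|^qw_\tau(J).
\]
Since $\tau>q-1$, the $q$-th roots can be summed in $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} D. Beltran, \emph{Control of pseudodifferential operators by maximal functions via weighted inequalities}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3117--3143.

\bibitem{BB} D. Beltran and J. Bennett, \emph{Subdyadic square functions and applications to weighted harmonic analysis}, Adv. Math. \textbf{307} (2017), 72--99.

\bibitem{BC} D. Beltran and L. Cladek, \emph{Sparse bounds for pseudodifferential operators}, J. Anal. Math. \textbf{140} (2020), 89--116.

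\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Endpoint sparse domination for classes of multiplier transformations}, arXiv:2212.12437.

\bibitem{Ben} J. Bennett, \emph{Optimal control of singular Fourier multipliers by maximal operators}, Anal. PDE \textbf{7} (2014), 1317--1338.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem{CT} S. Chanillo and A. Torchinsky, \emph{Sharp function and weighted $L^p$ estimates for a class of pseudo-differential operators}, Ark. Mat. \textbf{24} (1986), 1--25.

\bibitem{Le} A. K. Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. \textbf{121} (2013), 141--161.

\bibitem{Mi} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 267--315.

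\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. \textbf{121} (2013), 255--277.

\bibitem{Pe94} C. P\'erez, \emph{Weighted norm inequalities for singular integral operators}, J. London Math. Soc. (2) \textbf{49} (1994), 296--308.

\bibitem{Pe95} C. P\'erez, \emph{Sharp $L^p$-weighted Sobolev inequalities}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 809--824.

\bibitem{Se} A. Seeger, \emph{Remarks on singular convolution operators}, Studia Math. \textbf{97} (1990), 91--114.

\bibitem{St69} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Str} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

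\bibitem{Ve} V. Vergara, \emph{Logarithmic oscillatory multipliers and log-subdyadic square functions}, arXiv:2605.27746.

\bibitem{Wi89} J. M. Wilson, \emph{Weighted norm inequalities for the continuous square function}, Trans. Amer. Math. Soc. \textbf{314} (1989), 661--692.

\bibitem{Wi08} M. Wilson, \emph{Weighted Littlewood--Paley Theory and Exponential-Square Integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\end{thebibliography}

\end{document}
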